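\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bs}{\backslash}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\lra}{\longrightarrow}

\title[A converse theorem with supercuspidal twists]
{A converse theorem with supercuspidal twists and\\ Artin representations for $GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

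\begin{abstract}
We prove a converse theorem for $GL_n$ over any number field which uses cuspidal twists of a single rank, $n-1$ or $n-2$, with prescribed supercuspidal components at finitely many places. Over $\Q$ the twists of rank $n-1\ge 2$ may also be taken of fixed level, so that the spectrum of one compact quotient detects automorphy. We deduce that, along an arbitrary finite extension, base change for forms with prescribed supercuspidal components implies base change and automorphic induction for all forms. This reduces the strong Artin conjecture to base change for such forms. It also reduces the conjecture of Kim and Yamauchi on real analytic Siegel cusp forms of weight $(2,1)$ to one supercuspidal family of $GL_2$-twists. We do not prove either conjecture.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with adele ring $\A$. According to the strong Artin conjecture, every irreducible continuous representation $\rho:G_F\lra GL_n(\C)$ matches a cuspidal representation of $GL_n(\A)$. For odd two-dimensional representations of $G_\Q$ this is the converse of the theorem of Deligne and Serre \cite{DS}.

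Kim and Yamauchi \cite{KY} studied the analogue for $GSp_4$. Under several hypotheses they attached a symplectically odd Artin representation to a real analytic Siegel cusp eigenform of weight $(2,1)$, and they conjectured that every irreducible symplectically odd $\rho:G_\Q\lra GSp_4(\C)$ arises in this way. Martin's theorem \cite{Martin} gives the case of projective image $(\Z/2\Z)^4\rtimes C_5$.

The natural route to such a statement is a converse theorem. Proofs of Artin's holomorphy conjecture have recently been announced (see \cite{Liu}; we do not use them). They concern twists by finite order characters and other Artin representations, whereas the converse theorems of Cogdell and Piatetski-Shapiro \cite{CPS1}, \cite{CPS2} ask for twists by cusp forms of every rank up to $n-1$ or $n-2$. For an induced representation these twists amount to non-normal base change. Wang \cite{Wang} recently obtained it for $GL_2$ and $GL_3$ along quartic extensions, and Getz \cite{Getz} has proposed a trace formula approach to the non-solvable case.

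A comparison of trace formulas is much easier for forms with supercuspidal components, since the continuous spectrum and the non-elliptic orbits can then be avoided. The theorems of \cite{CPS1}, \cite{CPS2} allow the opposite restriction, namely to twists which are unramified at finitely many places. In this paper we show that supercuspidal twists suffice as well.

Throughout, $\Pi=\otimes'_v\Pi_v$ is an irreducible admissible representation of $GL_n(\A)$ satisfying:
\begin{enumerate}
\item[(Adm)] every $\Pi_v$ is generic, the central character is trivial on $F^\times$, and for some $c$ the Satake parameters at almost all $v$ have absolute values in $[q_v^{-c},q_v^{c}]$.
\end{enumerate}
As usual, $L(s,\Pi\times\tau)$ is called \emph{nice} if it and $L(s,\tilde\Pi\times\tilde\tau)$ are entire, are bounded in vertical strips, and satisfy the standard functional equation.

Let $S$ be a non-empty finite set of finite places. For each $v\in S$ fix a supercuspidal representation of $GL_m(F_v)$, and let $\fs_v$ be the set of its unramified twists. Write $\cT_m(\fs)$ for the set of unitary cuspidal representations $\tau$ of $GL_m(\A)$ with $\tau_v\in\fs_v$ for all $v\in S$.

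\begin{theorem}[Main Theorem]\label{main}
Let $\Pi$ satisfy {\rm (Adm)}, and let $m\ge1$ be either $n-1$ or $n-2$.
\begin{enumerate}
\item If $L(s,\Pi\times\tau)$ is nice for all $\tau\in\cT_m(\fs)$, there is an automorphic representation $\Pi'$ with $\Pi'_v\simeq\Pi_v$ for every $v\notin S$.
\item Let $F=\Q$ and $m=n-1\ge2$. Suppose only that $L(s,\Pi\times\tau)$ is nice for those $\tau\in\cT_m(\fs)$ which are unramified at all primes outside $S$. Then there is an automorphic representation $\Pi'$ with $\Pi'_v\simeq\Pi_v$ for $v=\infty$ and for almost all finite $v$.
\item Let $T$ be a finite set of finite places disjoint from $S$, and let $z\neq0$ be in the spherical Hecke algebra of $GL_m(F_T)$. In {\rm (1)} and {\rm (2)} one may omit every $\tau$ such that $z$ annihilates $\tau_T\otimes|\det|^s$ for all $s$. The conclusion of {\rm (1)} then holds outside $S\cup T$.
\end{enumerate}
\end{theorem}

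\begin{remark}
No twist of rank smaller than $m$ is needed. The family in {\rm (2)} does not depend on $\Pi$. If $|S|\ge2$ and $D$ is a division algebra of degree $n-1$ ramified only in $S$, the Jacquet--Langlands correspondence places this family in the spectrum of a single quotient $D^\times\bs D^\times(\A)/K$, which is compact modulo the center.
\end{remark}

Let $E/F$ be any finite extension. By a base change or an automorphic induction we mean an isobaric sum of unitary cuspidal representations with the expected Langlands parameters at almost all places. We call it \emph{strong} if this holds at all places. Consider the statement:
\begin{enumerate}
\item[(BC)] for infinitely many $m$ there are $S=S_m$ and $\fs=\fs_m$ such that every $\tau\in\cT_m(\fs_m)$ has a strong base change to $E$.
\end{enumerate}

\begin{theorem}\label{bc}\
\begin{enumerate}
\item If {\rm (BC)} holds, every unitary cuspidal representation of $GL_r(\A_E)$, $r\ge1$, has an automorphic induction to $F$.
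\item Suppose also that each place of $F$ lies outside $S_m$ for infinitely many of these $m$. Then strong automorphic induction and strong base change along $E/F$ exist for all unitary cuspidal representations, in every rank.
\item Let $L/F$ be Galois. If {\rm (BC)} holds for every intermediate field $E$, then every irreducible representation of ${\rm Gal}(L/F)$ matches a cuspidal representation at the archimedean places and at almost all finite places.
\end{enumerate}
For $F=\Q$, parts {\rm (1)} and {\rm (3)} need {\rm (BC)} only for the $\tau$ unramified at all primes outside $S_m$.
\end{theorem}

\begin{corollary}\label{siegel}
Let $\rho:G_\Q\lra GSp_4(\C)$ be a symplectically odd Artin representation, irreducible on $\C^4$. Assume one of the following.
\begin{enumerate}
\item For some $\fs$, $L(s,\rho\times\tau)$ is nice for all $\tau\in\cT_2(\fs)$.
\item For some $\fs$, $L(s,\rho\times\tau)$ is nice for all $\tau\in\cT_3(\fs)$ unramified at the primes outside $S$.
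\item {\rm (BC)} holds for every subfield of the field cut out by $\rho$.
\end{enumerate}
Then $\rho$ is attached to a real analytic Siegel cusp form of weight $(2,1)$ with eigenvalues $-\frac5{12}$ and $0$, as conjectured in \cite{KY}.
\end{corollary}

The three results are unconditional as stated. However, we do not verify their hypotheses for any new Artin representation, and so we fall short of the conjecture of \cite{KY}.

The proof of Theorem \ref{main} is built on the method of \cite{CPS1}, \cite{CPS2}. Its ingredients are:
\begin{enumerate}
\item their two Fourier series $U_\xi$ and $V_\xi$, and the unfolding of the associated integrals (Section \ref{prelim});
\item vectors of compact support in the Kirillov model, chosen so that every relevant Fourier coefficient of $U_\xi-V_\xi$ is a cuspidal function on $GL_m$ (Sections \ref{local} and \ref{rs});
\item generation of congruence subgroups by elementary matrices (Section \ref{proof}).
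\end{enumerate}
The new step is (2). It carries the supercuspidal test functions of the simple trace formula of Deligne and Kazhdan over to the converse theorem. Section \ref{artin} contains the applications.

\section{Preliminaries on $GL_n$}\label{prelim}

Put $G=GL_n$, and embed $GL_k$ in its upper left corner for $k<n$. Let $N_k\subset GL_k$ be the upper unipotent subgroup. Fix a non-trivial character $\psi$ of $F\bs\A$, unramified at the places of $T$, and standard if $F=\Q$. It defines the usual character of $N_k(\A)$. At archimedean places we work with smooth vectors. Let $\xi\mapsto W_\xi$ be the $\psi$-Whittaker model of $\Pi$.

Let $P\subset G$ be the group of matrices with last row $(0,\dots,0,1)$, and let $Q$ be the stabilizer of the column vector $e_{m+1}$. Put
$$\alpha=\begin{pmatrix}0&1&0\\ I_m&0&0\\0&0&I_{n-m-1}\end{pmatrix},$$
$$U_\xi(g)=\sum_{\gamma\in N_n(F)\bs P(F)}W_\xi(\gamma g),\qquad
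V_\xi(g)=\sum_{\gamma\in\alpha^{-1}N_n(F)\alpha\bs Q(F)}W_\xi(\alpha\gamma g).$$
These series converge absolutely and locally uniformly, and have moderate growth \cite{JPSS1}, \cite{CPS1}, \cite{CPS2}. They are left invariant under $P(F)$ and $Q(F)$ respectively, and both are invariant under the scalars $F^\times$. Moreover
\begin{equation}\label{whit}
\int_{N_n(F)\bs N_n(\A)}U_\xi(ug)\psi^{-1}(u)\,du=W_\xi(g).
\end{equation}

Let $Y$ be the unipotent radical of $P$, identified with the column vectors $y=(y_1,\dots,y_{n-1})$. For $\Phi=U_\xi$ or $V_\xi$ and $h\in GL_m(\A)$, put
$$\Phi^\flat(h)=\begin{cases}\Phi(h),&m=n-1,\\[2pt]
\displaystyle\int_{Y(F)\bs Y(\A)}\Phi(yh)\psi^{-1}(y_{n-1})\,dy,&m=n-2.\end{cases}$$
In the second case $Y\subset P\cap Q$. For a smooth cusp form $\varphi$ in a unitary cuspidal representation $\tau$ of $GL_m(\A)$, put
$$I(s,\Phi,\varphi)=\int_{GL_m(F)\bs GL_m(\A)}\Phi^\flat(h)\varphi(h)|\det h|^{s-\frac{n-m}2}\,dh .$$
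We use the following from \cite{CPS1}, \cite{CPS2}. It rests on the local functional equations of \cite{JPSS2} and their archimedean counterparts.

\begin{prop}\label{cps}
Let $\xi$ and $\varphi$ be pure tensors, and let $\prod_vW'_v$ be the $\psi^{-1}$-Whittaker function of $\varphi$. Put
$$\Psi_v(s)=\int_{N_m(F_v)\bs GL_m(F_v)}W_{\xi_v}(h)W'_v(h)|\det h|^{s-\frac{n-m}2}\,dh.$$
\begin{enumerate}
\item For ${\rm Re}(s)\gg0$, $I(s,U_\xi,\varphi)$ converges absolutely and equals $\prod_v\Psi_v(s)$.
\item For ${\rm Re}(s)\ll0$, $I(s,V_\xi,\varphi)$ converges absolutely. It is an Euler product whose factor at $v$ is $\pm\gamma(s,\Pi_v\times\tau_v,\psi_v)\Psi_v(s)$, the sign depending only on $\tau_v$.
\item If $L(s,\Pi\times\tau)$ is nice, the two integrals continue to the same entire function, which is bounded in vertical strips.
\end{enumerate}
\end{prop}

We write
$$\Delta_\xi=U_\xi-V_\xi,\qquad D_\xi=U_\xi^\flat-V_\xi^\flat .$$
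Then $\Delta_\xi(g)=\Delta_{\Pi(g)\xi}(1)$ and $D_\xi(h)=D_{\Pi(h)\xi}(1)$.

\section{Test vectors in the Kirillov model}\label{local}

Let $\Sigma=S\cup T$, where $T$ may be empty. Put
$$\cS_k=C_c^\infty(N_k(F_\Sigma)\bs GL_k(F_\Sigma),\psi),$$
on which $GL_k(F_\Sigma)$ acts by right translation. We say that a representation $\tau$ as above is \emph{relevant} for $w\in\cS_m$ if
\begin{equation}\label{pair}
\int_{N_m(F_\Sigma)\bs GL_m(F_\Sigma)}w(h)W'(h)|\det h|^s\,dh\neq0
\end{equation}
for some $s\in\C$ and some $W'$ in the $\psi^{-1}$-Whittaker model of $\tau_\Sigma$.

\begin{lemma}\label{w}
There is $w\in\cS_m$ with the following properties.
\begin{enumerate}
\item $w(1)\ne0$.
\item For $v\in S$, the image of $w$ in the Jacquet module of $\cS_m$ with respect to any proper parabolic subgroup of $GL_m(F_v)$ is zero.
\item If $\tau$ is relevant for $w$, then $\tau\in\cT_m(\fs)$, and $z$ acts non-trivially on $\tau_T\otimes|\det|^s$ for some $s$.
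\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in S$. Supercuspidal representations of $GL_m(F_v)$ are generic. Pairing with Whittaker functions therefore shows that $C_c^\infty(N_m(F_v)\bs GL_m(F_v),\psi)$ has the contragredient of a member of $\fs_v$ as a quotient. So its Bernstein component \cite{Ber} for the contragredient class is non-zero. Take $w_v\ne0$ in that component. All proper Jacquet modules of the component vanish, and it pairs non-trivially with an unramified twist of $\tau_v$ only if $\tau_v\in\fs_v$.

Let $K_T$ be the standard maximal compact subgroup of $GL_m(F_T)$. Let $w_0$ be the function supported on $N_m(F_T)K_T$ with $w_0(uk)=\psi(u)$, and put
$$w_T(h)=\int_{GL_m(F_T)}w_0(hx^{-1})z(x)\,dx .$$
For any $\psi^{-1}$-Whittaker function $W''$, the integral of $w_TW''$ is a fixed non-zero multiple of $(zW'')(1)$. It vanishes if $z$ annihilates the representation containing $W''$. It does not vanish if $W''$ is the spherical vector of an irreducible unramified principal series at which the Satake transform of $z$ is non-zero. Hence $w_T\ne0$.

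The function $w_T\otimes\bigotimes_{v\in S}w_v$ is non-zero and satisfies (2) and (3). These properties are stable under right translation, and a suitable translate satisfies (1).
\end{proof}

Fix such a $w$. By the theory of the Kirillov model \cite{BZ}, there is a $P(F_\Sigma)$-equivariant embedding $\iota:\cS_{n-1}\lra\Pi_\Sigma$ with $W_{\iota f}(g)=f(g)$ for $g\in GL_{n-1}(F_\Sigma)$. If $\ell(g)$ denotes the last row of $g\in GL_{n-1}$, then $y\in Y(F_\Sigma)$ acts by
$$(yf)(g)=\psi(\ell(g)y)f(g).$$

\begin{lemma}\label{vanish}
Let $a\in F_\Sigma^{n-1}$, and let $\lambda$ be a linear form on $\cS_{n-1}$ with $\lambda(yf)=\psi(ay)\lambda(f)$ for all $y$ and $f$. If $f$ vanishes on $\{g:\ell(g)=a\}$, then $\lambda(f)=0$.
\end{lemma}
\begin{proof}
The set $\ell({\rm supp}f)$ is compact and does not contain $a$. Hence $\int_{Y_0}\psi^{-1}(ay)\,yf\,dy=0$ for a large compact open subgroup $Y_0$ of $Y(F_\Sigma)$. Now apply $\lambda$.
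\end{proof}

We now define a function $f_0\in\cS_{n-1}$. If $m=n-1$, let $f_0=w$.

Suppose $m=n-2$. Let $R\subset GL_{n-1}$ be the group of matrices whose first $n-2$ rows are those of the identity, and let $P'=\{g\in GL_{n-1}:\ell(g)=\ell(1)\}$. The map $\ell$ identifies $R$ with the rows whose last entry is invertible. Multiplication identifies $P'(F_\Sigma)\times R(F_\Sigma)$ with the open set
$$\mathcal O=\{g\in GL_{n-1}(F_\Sigma):g_{n-1,n-1}\in F_\Sigma^\times\}.$$
Since $P'=N_{n-1}GL_m$, the function $w$ extends uniquely to a left $(N_{n-1},\psi)$-equivariant function on $P'(F_\Sigma)$. Choose $\beta\in C_c^\infty(R(F_\Sigma))$ with $\beta(1)=1$, and put
\begin{equation}\label{f0}
f_0(pr)=w(p)\beta(r)\quad\text{on }\mathcal O,\qquad f_0=0\quad\text{outside }\mathcal O.
\end{equation}
Then $f_0\in\cS_{n-1}$, and
\begin{equation}\label{restr}
(rf_0)|_{GL_m(F_\Sigma)}=\beta(r)\,w\qquad\text{for all }r\in R(F_\Sigma).
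\end{equation}
Applying (\ref{f0}) to an arbitrary element of $\cS_m$ shows also that the restriction $\cS_{n-1}\lra\cS_m$ is surjective.

In both cases put $\xi_0=\iota f_0$. Then $W_{\xi_0}(1)\neq0$.

\section{The Rankin--Selberg integrals}\label{rs}

\begin{prop}\label{Dzero}
Let $f\in\cS_{n-1}$ restrict to a multiple of $w$ on $GL_m(F_\Sigma)$. Let $\xi=\iota f\otimes\xi^\Sigma$, with $\xi^\Sigma$ a pure tensor. Suppose that for every $\tau$ relevant for $w$, one of the following holds:
\begin{enumerate}
\item[(a)] $L(s,\Pi\times\tau)$ is nice;
\item[(b)] $\tau_v$ is ramified at a finite place $v\notin\Sigma$ where $\xi_v$ is spherical.
\end{enumerate}
Then $D_\xi=0$.
\end{prop}
\begin{proof}
We first show that $D_\xi$ is cuspidal. For fixed $\xi^\Sigma$, the map $f\mapsto D_{\iota f\otimes\xi^\Sigma}$ on $\cS_{n-1}$ is $GL_m(F_\Sigma)$-equivariant. We claim that it factors through $\cS_m$. Only the case $m=n-2$ needs an argument. If $f$ vanishes on $GL_m(F_\Sigma)$, then all its translates under that group vanish on $P'(F_\Sigma)$. So the claim follows from Lemma \ref{vanish} with $a=\ell(1)$ and from $D_\xi(h)=D_{\Pi(h)\xi}(1)$.

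Let $N'$ be the unipotent radical of a proper parabolic subgroup of $GL_m$, let $h\in GL_m(\A)$, and let $v\in S$. The constant term $\int_{N'(F)\bs N'(\A)}D_\xi(uh)\,du$ is a linear form on $\cS_m$ which is invariant under $h_v^{-1}N'(F_v)h_v$. It vanishes on $w$ by Lemma \ref{w}(2). Hence $D_\xi$ is cuspidal.

Next let $\varphi$ belong to an arbitrary unitary cuspidal $\tau$. If $\tau$ is not relevant, the local integral over $GL_m(F_\Sigma)$ in Proposition \ref{cps} is identically zero. In case (b), $\Psi_v$ is identically zero, as one sees by averaging $W'_v$ over the maximal compact subgroup. In both situations parts (1) and (2) of that proposition give $I(s,U_\xi,\varphi)=I(s,V_\xi,\varphi)=0$. In case (a), part (3) applies. So for every $\varphi$ the two integrals continue to the same entire function, bounded in vertical strips.

For $t>0$ let $c_t$ be the positive real scalar with $|\det c_t|=t$, and let $X=GL_m(F)\bs GL_m(\A)^1$. Up to a shift in $s$, the two integrals are the Mellin transforms of the continuous functions
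$$A(t)=\int_XU^\flat_\xi(hc_t)\varphi(hc_t)\,dh,\qquad B(t)=\int_XV^\flat_\xi(hc_t)\varphi(hc_t)\,dh .$$
Convolve $A$ and $B$ with a function in $C_c^\infty(\R_{>0})$. The Mellin transforms then decay rapidly in vertical strips, so we may invert them and move the contour. This gives $A=B$.

Thus $h\mapsto D_\xi(hc_t)$ is a continuous cuspidal function of moderate growth on $X$, orthogonal to every cusp form. Its convolution with any element of $C_c^\infty(GL_m(\A)^1)$ is cuspidal of uniform moderate growth, and hence rapidly decreasing. This convolution lies in $L^2_{\rm cusp}(X)$ and is orthogonal to a dense subspace of it, so it vanishes. Therefore $D_\xi=0$.
\end{proof}

\begin{prop}\label{UV}
Suppose that $L(s,\Pi\times\tau)$ is nice for every $\tau$ relevant for $w$. Then $U_\xi(1)=V_\xi(1)$ whenever $\xi=\xi_0\otimes\xi^\Sigma$ with $\xi^\Sigma$ a pure tensor.
\end{prop}
\begin{proof}
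For $m=n-1$ this is Proposition \ref{Dzero}. Let $m=n-2$. The restriction of $\Delta_\xi$ to $Y(F)\bs Y(\A)$ is continuous. So it suffices to show that all of its Fourier coefficients
$$\Delta_{\xi,a}=\int_{Y(F)\bs Y(\A)}\Delta_\xi(y)\psi^{-1}(ay)\,dy,\qquad a\in F^{n-1},$$
are zero.

If $a_{n-1}=0$, then $f_0$ vanishes on $\{g:\ell(g)=a\}$ by (\ref{f0}). Hence $\Delta_{\xi,a}=0$ by Lemma \ref{vanish}.

If $a_{n-1}\ne0$, let $r\in R(F)$ be the element with $\ell(r)=a$. Then $r\in P(F)$. Also $re_{n-1}=a_{n-1}e_{n-1}$, so $r\in F^\times Q(F)$. Hence $\Delta_\xi$ is left invariant under $r$, and the substitution $y\mapsto r^{-1}yr$ gives
$$\Delta_{\xi,a}=\int_{Y(F)\bs Y(\A)}\Delta_\xi(yr)\psi^{-1}(y_{n-1})\,dy=D_{\Pi(r)\xi}(1).$$
By (\ref{restr}), Proposition \ref{Dzero} applies to $\Pi(r)\xi$. So this coefficient also vanishes.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

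We prove (1) and (2) in the stronger form given by (3).

\subsection{The general case}
By Lemma \ref{w}(3), the hypothesis of Proposition \ref{UV} holds. Let $\mathfrak o$ be the semilocal ring of elements of $F$ which are integral at $\Sigma$. For a non-zero ideal $\fa$ contained in its Jacobson radical, let $K(\fa)\subset G(F_\Sigma)$ be the principal congruence subgroup, and put
$$\Omega(\fa)=K(\fa)\times G(\A^\Sigma),\qquad\Gamma(\fa)=G(F)\cap\Omega(\fa).$$
Choose $\fa$ so that $K(\fa)$ fixes $\xi_0$. For $\xi=\xi_0\otimes\xi^\Sigma$, Proposition \ref{UV} applied to the translates of $\xi$ gives
$$U_\xi=V_\xi\quad\text{on }\Omega(\fa).$$
So $U_\xi|_{\Omega(\fa)}$ is left invariant under the group $\Gamma'$ generated by $\Gamma(\fa)\cap F^\times P(F)$ and $\Gamma(\fa)\cap F^\times Q(F)$.

We claim that $\Gamma'\supset\Gamma(\fa^2)$. By Gaussian elimination, $\Gamma(\fa^2)$ is generated by its diagonal matrices and the elementary matrices $e_{ij}(x)$ with $x\in\fa^2$. Diagonal matrices lie in $F^\times P(F)$. The matrix $e_{ij}(x)$ lies in $P$ if $i\ne n$, and in $Q$ if $j\ne m+1$. This leaves only $e_{n,n-1}$ when $m=n-2$. In that case $n\ge3$, and
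$$e_{n,n-1}(xx')=[e_{n,1}(x),e_{1,n-1}(x')]\in\Gamma'\qquad(x,x'\in\fa).$$
The claim follows.

By weak approximation, $G(\A)=G(F)\Omega(\fa^2)$. Hence
$$\phi_\xi(\gamma g)=U_\xi(g)\qquad(\gamma\in G(F),\ g\in\Omega(\fa^2))$$
is a well-defined function on $G(F)\bs G(\A)$. A Siegel set has compact projection to $G(F_\Sigma)$, so it is covered by finitely many sets $\gamma\Omega(\fa^2)$. Thus $\phi_\xi$ has moderate growth, and it is an automorphic form when $\xi$ is $K_\infty$-finite.

The map $\xi^\Sigma\mapsto\phi_\xi$ is equivariant away from $\Sigma$. It is not zero, by (\ref{whit}), since $W_{\xi_0}(1)\neq0$ and $N_n(\A)\subset N_n(F)\Omega(\fa^2)$. Take an irreducible quotient $\Pi'$ of the representation generated by a non-zero $\phi_\xi$. It is automorphic, and $\Pi'_v\simeq\Pi_v$ for all $v\notin\Sigma$. This proves (1).

\subsection{Twists of fixed level}
Now let $F=\Q$ and $m=n-1\ge2$. Add to $T$ the primes outside $S\cup T$ at which $\Pi$ ramifies, and extend $z$ by the unit element there. This does not change the hypothesis.

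Take $\xi=\xi_\infty\otimes\xi_0\otimes\bigotimes_{p\notin\Sigma}\xi_p$, where the $\xi_p$ are the normalized spherical vectors and $\xi_\infty\ne0$ is $K_\infty$-finite. Choose $M\geq2$, whose prime divisors are the primes of $\Sigma$, such that the principal congruence subgroup $K(M)\subset G(\widehat\Z)$ fixes $\xi$. Let $C=\{\diag(a,1,\dots,1):a\in\widehat\Z^\times\}$. Proposition \ref{Dzero} applies to all $G(\R)$-translates of $\xi$ and gives
$$U_\xi=V_\xi\quad\text{on the group }G(\R)\,C\,K(M).$$

On this group $U_\xi$ is therefore left invariant under all $e_{ij}(M)$ and under $\diag(-1,1,\dots,1)$. For $n\ge3$, the matrices $e_{ij}(M)$ generate a group containing the principal congruence subgroup of level $M^2$ in $SL_n(\Z)$ (\cite{Tits}, \cite{BMS}; the congruence subgroup theorem is used similarly in \cite{CPS1}).

Put $\Omega=G(\R)\,C\,K(M^2)$. The group $G(\Q)\cap\Omega$ is generated by that congruence subgroup and $\diag(-1,1,\dots,1)$. By strong approximation, $G(\A)=G(\Q)\Omega$ and $P(\A)\subset P(\Q)\Omega$. As before, $U_\xi|_\Omega$ extends to an automorphic form $\phi$, and $\phi=U_\xi$ on $P(\A)G(\R)$. By (\ref{whit}), its Whittaker function satisfies
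\begin{equation}\label{WW}
W_\phi=W_\xi\quad\text{on }P(\A)G(\R).
\end{equation}

It remains to find the right Hecke eigenvalues. For $k$ prime to $M$, let $T(k)$ be $k^{-(n-1)/2}$ times the Hecke operator of integral matrices of determinant $k$. Let $d(k)$ be $\diag(k,1,\dots,1)$, placed at the primes dividing $k$. If a Whittaker function $W$ is spherical at these primes, then
\begin{equation}\label{hecke}
(T(k)W)(g_\infty)=k^{(n-1)/2}\,W(d(k)g_\infty).
\end{equation}
Indeed, use upper triangular coset representatives with diagonal $(p^{\lambda_1},\dots,p^{\lambda_n})$. Only $\lambda_1\ge\dots\ge\lambda_n$ contributes, and the character sum over the superdiagonal entries then forces $\lambda_2=\dots=\lambda_n=0$.

We have $T(k)\xi=a(k)\xi$, where $a(k)$ is the $k$-th coefficient of $L(s,\Pi)$. Let $\TT$ be the algebra generated by the $T(k)$ acting on the Hecke module generated by $\phi$. It is commutative and finite dimensional. Choose $g_\infty$ with $W_\xi(g_\infty)\ne0$, and define a linear form on $\TT$ by $\lambda(t)=W_{t\phi}(g_\infty)/W_\xi(g_\infty)$. By (\ref{WW}) and (\ref{hecke}),
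$$\lambda(T(k))=a(k)\qquad\text{for all $k$ prime to }M.$$

For a multiple $M'$ of $M$, let $\TT(M')$ be the linear span of the $T(k)$ with $(k,M')=1$. Choose $M'$ so that $\TT_0=\TT(M')$ has minimal dimension. Then $\TT(M'k)=\TT_0$ for all $k$. For $(k,M')=1$ this gives $T(k)\TT_0=T(k)\TT(M'k)\subset\TT_0$. So $\TT_0$ is a subalgebra containing $1$.

Let $p\nmid M'$. Since $\TT_0=\TT(M'p)$ and $a$ is multiplicative, $\lambda$ vanishes on $(T(p^j)-a(p^j))\TT_0$. As $\lambda(1)=1$, the elements $T(p^j)-a(p^j)$ with $p\nmid M'$ and $j\ge1$ generate a proper ideal of $\TT_0$. So some character of $\TT_0$ kills all of them.

This character extends to $\TT$, and the extension has an eigenvector $\phi'$ in $\TT\phi$. Let $\Pi'$ be an irreducible quotient of the representation generated by $\phi'$. The eigenvalues of the $T(p^j)$ determine the Euler factor at $p$, so $\Pi'_p\simeq\Pi_p$ for $p\nmid M'$. The map $\xi_\infty\mapsto\phi$ is equivariant at infinity, and so are the Hecke operators. Hence $\Pi'_\infty\simeq\Pi_\infty$. This proves (2), and completes the proof of Theorem \ref{main}.

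\section{Base change and Artin representations}\label{artin}

We use the local Langlands correspondence and its compatibility with the local factors of pairs \cite{HT}, \cite{Hen}. We also use the following facts about unitary cuspidal representations $\pi$ and $\pi'$ (\cite{JS}, \cite{Sh}, \cite{GS}).
\begin{itemize}
\item The function $L(s,\pi\times\pi')$ is nice unless $\pi'$ is a twist of $\tilde\pi$ by a power of $|\det|$.
\item A partial $L$-function of the pair has no zero in ${\rm Re}(s)\ge1$. It has a pole at $s=1$ exactly when $\pi'\simeq\tilde\pi$, and that pole is simple.
\item The local exponents of $\pi$ lie in $(-\frac12,\frac12)$.
\end{itemize}
The last property is preserved by restriction and induction of parameters. A parameter with this property corresponds to a generic representation.

\begin{lemma}\label{unitary}
Let $\Pi'$ be automorphic, with Satake parameters $A_v$ outside a finite set $B$. Suppose that, for both signs,
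$$\sum_{v\notin B}\sum_{j\ge1}\frac{|\tr A_v^{\pm j}|^2}{jq_v^{js}}<\infty\qquad(s>1).$$
Then $\Pi'$ is an isobaric sum of unitary cuspidal representations.
\end{lemma}
\begin{proof}
By \cite{Lan}, $\Pi'$ is a constituent of the representation induced from some $\bigotimes_i\pi_i|\det|^{r_i}$, with $\pi_i$ unitary cuspidal and $r_i\in\R$. The series with the plus sign is the logarithm of $\prod_{i,k}L^B(s+r_i+r_k,\pi_i\times\tilde\pi_k)$. This product has a pole at $s=1-2\min r_i$, so $\min r_i\ge0$. The minus sign gives $\max r_i\le0$. So the induced representation is unitarily induced, and hence irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bc}]
Let $d=[E:F]$.

(1) Let $\sigma$ be a unitary cuspidal representation of $GL_r(\A_E)$. Take $m>rd$ as in (BC), and put $n=m+1$ and $k=n-rd$. Let $\Pi_v$ have as parameter the sum of $k$ trivial characters and of the parameters induced from the $\sigma_u$, $u\mid v$. The central character of $\Pi$ is the restriction of that of $\sigma$, times the $r$-th power of the discriminant character of $E/F$. So $\Pi$ satisfies (Adm).

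For $\tau\in\cT_m(\fs_m)$ with strong base change $\tau_E$, inductivity gives
$$L(s,\Pi\times\tau)=L(s,\sigma\times\tau_E)\,L(s,\tau)^k .$$
The same identity holds for the contragredients and for the global $\varepsilon$-factors. Let $v\in S_m$ and $u\mid v$. The parameter of $\tau_v$ is irreducible. By Frobenius reciprocity, each constituent of its restriction to $E_u$ has dimension at least $m/d>r$. So every cuspidal summand of $\tau_E$ has rank greater than $r$, and $L(s,\Pi\times\tau)$ is nice. Theorem \ref{main} now gives an automorphic $\Pi'$.

Let $B_u$ be the Satake parameter of $\sigma_u$, and let $f_u$ be the residue degree. For almost all $v$, Cauchy's inequality gives
$$|\tr A_v^{\pm j}-k|^2=\Big|\sum_{u\mid v,\ f_u\mid j}f_u\,\tr B_u^{\pm j/f_u}\Big|^2\le d\sum_{u\mid v,\ f_u\mid j}f_u\,|\tr B_u^{\pm j/f_u}|^2 .$$
Comparison with $\log L^B(s,\sigma\times\tilde\sigma)$ and $\log\zeta_F(s)$ shows that Lemma \ref{unitary} applies to $\Pi'$. The function $L^B(s,\Pi')=L^B(s,\sigma)\zeta^B_F(s)^k$ has a pole of order at least $k$ at $s=1$. So the trivial character occurs at least $k$ times in $\Pi'$. Removing $k$ copies leaves an automorphic induction ${\rm AI}(\sigma)$, with the expected parameter at every $v\notin S_m$.

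For $F=\Q$ we may use Theorem \ref{main}(2) instead. The parameters are then the expected ones at infinity and at almost all primes.

(2) By strong multiplicity one \cite{JS}, ${\rm AI}(\sigma)$ does not depend on $m$. Under the extra hypothesis it is therefore strong.

Let $\pi$ be a unitary cuspidal representation of $GL_n(\A)$. We may assume $n\ge2$. Define $\Pi$ on $GL_n(\A_E)$ by restricting the local parameters; it satisfies (Adm). Choose a finite place $v$ at which $\pi$ and $E/F$ are unramified. Let $S$ be the set of places of $E$ above $v$. For $u\in S$ choose a class $\fs_u$ of ramified supercuspidal representations of $GL_{n-1}(E_u)$.

For $\sigma\in\cT_{n-1}(\fs)$, every cuspidal summand of ${\rm AI}(\sigma)$ is ramified at $v$. Hence
$$L(s,\Pi\times\sigma)=L(s,\pi\times{\rm AI}(\sigma))$$
is nice. Theorem \ref{main}(1) over $E$ gives an automorphic $\Pi'$ which agrees with $\Pi$ outside $S$. The series in Lemma \ref{unitary} for $\Pi'$ are at most $d$ times those for $\pi$. So $\Pi'$ is a base change of $\pi$. Taking a second place $v$ and using strong multiplicity one shows that it is strong.

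(3) Let $\rho$ be an irreducible representation of ${\rm Gal}(L/F)$. By Brauer's theorem, it is an integral combination of representations induced from characters of subgroups. By (1), there are distinct unitary cuspidal $\pi_j$ and integers $c_j$ such that $\rho=\sum_jc_j\pi_j$, as virtual parameters, at the archimedean places and at almost all finite places. Then
$$L^B(s,\rho\otimes\tilde\rho)=\prod_{j,k}L^B(s,\pi_j\times\tilde\pi_k)^{c_jc_k}.$$
Comparing the poles at $s=1$ gives $\sum_jc_j^2=1$. So exactly one $c_j$ is non-zero, and it equals $1$ because $\dim\rho>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{siegel}]
Let $\Pi$ be the representation of $GL_4(\A)$ whose local parameters are the restrictions of $\rho$. Its components are tempered, so it satisfies (Adm). By definition $L(s,\rho\times\tau)=L(s,\Pi\times\tau)$.

In cases (1) and (2), Theorem \ref{main} gives an automorphic $\Pi'$ which matches $\rho$ at infinity and at almost all primes. It is cuspidal by Lemma \ref{unitary}, because $L^B(s,\rho\otimes\tilde\rho)$ has a simple pole at $s=1$. In case (3), such a $\Pi'$ is given by Theorem \ref{bc}(3).

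Let $\nu$ be the similitude character of $\rho$. Then $L^B(s,\Pi',\wedge^2\otimes\nu^{-1})=L^B(s,\wedge^2\rho\otimes\nu^{-1})$ has a pole at $s=1$. Hence $\Pi'$ is the transfer of a generic cuspidal representation $\pi$ of $GSp_4(\A)$ with central character $\nu$ \cite[Theorem 12.1]{GT}.

The rest is the argument of \cite[Sections 10 and 11]{KY}. Since $\rho$ is symplectically odd, the parameter of $\pi_\infty$ is trivial on $\C^\times$ and sends $j$ to a conjugate of $\diag(1,-1,-1,1)$. So $\pi_\infty$ is the irreducible principal series ${\rm Ind}_B^G\,\chi(1,{\rm sgn},{\rm sgn})$ in the notation of \cite{KY}. Its $K_\infty$-type $(2,1)$ gives the required Siegel cusp form.
\end{proof}

\end{document}
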